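\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\lt}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Rates of mixing for compact extensions]{A short proof of Naud's lower bound on the rate of mixing for compact extensions of expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the skew extension of a real analytic expanding map of the interval by a compact connected Lie group of dimension $d$ and rank $r$. Naud showed that there is an infinite dimensional cone of analytic observables whose correlations decay no faster than $e^{n(\gamma P(2\varphi)-\epsilon)}$, where $P$ is the topological pressure and $\gamma=(d+2)/(2r)$. We give a short proof with the same constant. It rests on one Hilbert--Schmidt estimate and on Plancherel's formula for a bump function, and uses no heat kernel, elliptic estimate or Fredholm determinant.
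\end{abstract}

\maketitle

\section{Introduction}

Compact group extensions of expanding maps are among the simplest partially hyperbolic systems. Their fibres are moved by isometries, so any mixing along the fibres has to come from the base. Let $T$ be an expanding map of $I=[0,1]$, and let $\G\neq\{e\}$ be a compact connected Lie group with Haar probability measure $m$. A map $\tau:I\to\G$ defines the extension
$$\widehat T(x,g)=(Tx,\tau(x)g).$$
If $\mu_\varphi$ is the equilibrium measure of a potential $\varphi$, then $\widehat T$ preserves $\widehat\mu_\varphi=\mu_\varphi\times m$, and its mixing is measured by
$$C_\varphi(F,H)(n)=\int (F\circ\widehat T^n)H\,d\widehat\mu_\varphi-\int F\,d\widehat\mu_\varphi\int H\,d\widehat\mu_\varphi .$$
Exponential upper bounds go back to Field, Melbourne and T\"or\"ok \cite{FMT} for equivariant observables, and to Dolgopyat \cite{Dolgopyat} for generic $\tau$. Faure \cite{Faure} and Arnoldi \cite{Arnoldi} studied the underlying spectra by semiclassical methods. In the opposite direction, Naud \cite{Naud11}, following his work on semi-flows \cite{Naud09}, proved that the decay cannot be arbitrarily fast even for analytic observables. The purpose of this paper is to give a simpler proof of his theorem.

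Our assumptions are those of \cite{Naud11}. The interval $I$ is the union of $k\geq2$ closed intervals with disjoint interiors. On each of them $T$ is a real analytic bijection onto $I$, with $|T'|>1$. The maps $\tau:I\to\G$ and $\varphi:I\to\R$ are real analytic, and the topological pressure $P(\varphi)$ is zero. We write $d$ for the dimension of $\G$ and $r\geq1$ for its rank, and we put
$$\gamma(\G)=\frac{d+2}{2r}.$$

\begin{thm}[Naud]\label{main}
For every $\epsilon>0$ there is an infinite dimensional real vector space $\mathcal A_\epsilon$ of real valued analytic functions on $I\times\G$ such that every $F$ in the cone $\mathcal A_\epsilon\setminus\{0\}$ satisfies
$$\limsup_{n\to+\infty}|C_\varphi(F,F)(n)|^{1/n}\geq e^{\gamma(\G)P(2\varphi)-\epsilon}.$$
\end{thm}

\noindent{\bf Remarks.} The constant $\gamma(\G)$ is the one obtained for general groups in \cite[\S7]{Naud11}. We also recover the spectral form of the result, with large eigenvalues in infinitely many representations (Theorem \ref{key}). A smaller constant for $SU_2$ and $SO_3$ is asserted at the very end of \cite{Naud11}. We do not obtain it, and we explain in \S5 why the argument given there does not establish it.

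\medskip
The strategy is Naud's. One twists the transfer operator by the irreducible representations $\pi$ of $\G$, and plays an upper bound for the traces against the diagonal terms of a positive sum over pairs of periodic points. In \cite{Naud11} the upper bound goes through the eigenfunction estimates of Sogge and Donnelly--Fefferman, singular values, Fredholm determinants and the Borel--Carath\'eodory inequality. The two bounds are then compared using the heat kernel of $\G$, its Gaussian lower bound and Weyl's law. Two observations let us do without all of these.

First, on a complex neighbourhood of $I$ whose width is the wavelength of $\pi$, the twist is bounded, and a Hilbert--Schmidt norm already gives the required bound on the traces. Second, the traces divided by $\dim\pi$ are the eigenvalues of a positivity preserving convolution operator on $\G$, and the upper bound says that this operator loses one derivative. It is then enough to apply it to a bump function. We never have to count representations or to estimate their dimensions.

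Several of the devices we use are borrowed. Domains that shrink with the frequency are due to Guillop\'e, Lin and Zworski \cite{GLZ}. Hilbert--Schmidt norms of twisted operators on Bergman spaces are used, for instance, by Magee and Naud \cite{MN}. The closest later work that we know is \cite{Naud16}, on circle extensions of Anosov maps. There determinants are already avoided, and the Gaussian is replaced by a compactly supported function of the frequency. Keeping the diagonal of a positive sum is also the mechanism of Montgomery's lemma, see \cite{BDS}. Finally, Lemma \ref{class} is the counterpart of the volume estimate around maximal tori in \cite[\S7]{Naud11}.

The paper is organized as follows. In \S2 we deduce Theorem \ref{main} from a statement on eigenvalues. In \S3 we compute and bound the traces, and in \S4 we study averages over conjugacy classes. The two are combined in \S5. The letters $C,c$ denote positive constants that depend only on $\G,T,\tau,\varphi$.

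\section{Reduction to twisted transfer operators}

Let $\psi_1,\dots,\psi_k:I\to I$ be the inverse branches of $T$, and let
$$\lt f=\sum_j e^{\varphi\circ\psi_j}\,f\circ\psi_j .$$
We use two classical facts of thermodynamic formalism \cite{Baladi,PP}. The first is that $\mu_\varphi=h\nu$, where $\nu$ is a non-atomic probability measure of full support with $\lt^*\nu=\nu$, and $h$ is positive and real analytic.\footnote{On $I$, the density $h$ is the uniform limit of $\lt^n1$. By bounded distortion these functions are uniformly bounded on the complex neighbourhood $\Omega_{\eta_0}$ of \S3, so Montel's theorem gives analyticity.} The second is that, with $\varphi^{(n)}=\sum_{i<n}\varphi\circ T^i$,
\begin{equation}\label{pressure}
c\,e^{nP(s\varphi)}\leq\sum_{T^nx=x}e^{s\varphi^{(n)}(x)}\leq C\,e^{nP(s\varphi)}\qquad(s=1,2).
\end{equation}

Throughout, $\pi$ runs over the irreducible unitary representations of $\G$, taken up to equivalence. We write $V_\pi$ for the space of $\pi$ and $\chi_\pi$ for its character. The twisted operator acts on functions $f:I\to V_\pi$ by
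$$\lt_\pi f=\sum_j e^{\varphi\circ\psi_j}\,\pi(\tau\circ\psi_j)\,f\circ\psi_j .$$

\begin{thm}\label{key}
Let $0<\rho<e^{\gamma(\G)P(2\varphi)}$. For infinitely many $\pi$, there are a real analytic $f_\pi\not\equiv0$ and a number $\lambda_\pi\in\C$ such that
$$\lt_\pi f_\pi=\lambda_\pi f_\pi,\qquad|\lambda_\pi|>\rho.$$
\end{thm}

This gives \cite[Theorem 2.1]{Naud11}. Indeed, for $v\neq0$ the function $h^{-1}\langle\,\cdot\,,f_\pi\rangle v$ is an eigenfunction, with eigenvalue $\overline{\lambda_\pi}$, of the operator $\mathcal M_\pi$ considered there.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\rho=e^{\gamma(\G)P(2\varphi)-\epsilon}$. For each non-trivial $\pi$ given by Theorem \ref{key}, pick $v\in V_\pi\setminus\{0\}$ and set
$$\Phi_\pi(x,g)=h(x)^{-1}\langle f_\pi(x),\pi(g)v\rangle .$$
These functions are analytic and non-zero. By Schur orthogonality in the variable $g$, they have mean zero and are linearly independent. Let $H$ be bounded and measurable. Substituting $\tau(x)^{-1}g$ for $g$, and then using $\lt^*\nu=\nu$, we get
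\begin{align*}
\int (H\circ\widehat T)\,\Phi_\pi\,d\widehat\mu_\varphi
&=\iint H(Tx,g)\,\langle\pi(\tau(x))f_\pi(x),\pi(g)v\rangle\,d\nu\,dm\\
&=\iint H(x,g)\,\langle\lt_\pi f_\pi(x),\pi(g)v\rangle\,d\nu\,dm
=\lambda_\pi\int H\,\Phi_\pi\,d\widehat\mu_\varphi .
\end{align*}
The same identity holds for $\overline{\Phi_\pi}$, with $\overline{\lambda_\pi}$ in place of $\lambda_\pi$.

Let $\mathcal A_\epsilon$ be the real span of the real and imaginary parts of the $\Phi_\pi$. It has infinite dimension, because its complex span contains every $\Phi_\pi$. A non-zero $F\in\mathcal A_\epsilon$ is a finite combination of the $\Phi_\pi$ and their conjugates. Iterating the identity above therefore gives
$$C_\varphi(F,F)(n)=\sum_{i=1}^l c_iz_i^n\qquad(n\geq0),$$
with distinct $z_i$ of modulus greater than $\rho$. At $n=0$ the left side is $\int F^2d\widehat\mu_\varphi>0$, so some $c_i$ is non-zero. Hence
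$$\sum_{n\geq0}C_\varphi(F,F)(n)\,\zeta^n=\sum_{i=1}^l\frac{c_i}{1-z_i\zeta}$$
has a pole in the disc $|\zeta|<1/\rho$, and the Cauchy--Hadamard formula gives the result.
\end{proof}

\section{Trace formula and an a priori bound}

Fix an $\mathrm{Ad}$-invariant inner product on the Lie algebra of $\G$, and an orthonormal basis $X_1,\dots,X_d$. By Schur's lemma, $-\sum_i d\pi(X_i)^2$ is a scalar $\kappa_\pi$. Since the $d\pi(X_i)$ are skew-adjoint, $\sum_i\|d\pi(X_i)v\|^2=\kappa_\pi\|v\|^2$. Thus
$$\|d\pi(X_i)\|\leq N_\pi:=\sqrt{1+\kappa_\pi}.$$

Write $\tau'\tau^{-1}=\sum_i\xi_iX_i$, with $\xi_i$ real analytic on $I$, and let
$$\Omega_\eta=\{z\in\C:\dist(z,I)<\eta\}.$$
Choose $\eta_0,\theta\in(0,1)$ so that $\varphi$, the $\xi_i$ and the $\psi_j$ are holomorphic and bounded on $\Omega_{\eta_0}$, with $|\psi_j'|\leq\theta$ there. Then $\psi_j(\Omega_\eta)\subset\Omega_{\theta\eta}$ for all $\eta\leq\eta_0$. Given $\pi$, we take
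$$\eta=\eta_0/N_\pi,\qquad\Omega=\Omega_\eta .$$
The function $U=\pi\circ\tau$ is unitary on $I$, and solves the linear differential equation
$$U'=\Big(\sum_i\xi_i\,d\pi(X_i)\Big)U .$$
It therefore extends holomorphically to the convex domain $\Omega$. Gronwall's lemma, applied on the segment joining $z$ to the nearest point of $I$, gives
\begin{equation}\label{twist}
\|U(z)\|\leq e^{C\eta N_\pi}=e^{C\eta_0}\qquad(z\in\Omega).
\end{equation}

We let $\lt_\pi$ act on the Bergman space $B_\pi$ of square integrable holomorphic functions $\Omega\to V_\pi$. For a point $x$ with $T^nx=x$, we put
$$\tau^{(n)}(x)=\tau(T^{n-1}x)\cdots\tau(Tx)\tau(x),\qquad w_n(x)=\frac{e^{\varphi^{(n)}(x)}}{1-1/(T^n)'(x)}>0 .$$

\begin{propo}\label{traces}
The operator $\lt_\pi$ is Hilbert--Schmidt on $B_\pi$, and the following hold for all $n\geq2$.
\begin{enumerate}
\item If every eigenvalue of $\lt_\pi$ has modulus at most $\rho$, then
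$$|\Tr\,\lt_\pi^n|\leq C\rho^{n-2}N_\pi\dim\pi .$$
\item We have
$$\Tr\,\lt_\pi^n=\sum_{T^nx=x}w_n(x)\,\chi_\pi(\tau^{(n)}(x)).$$
\end{enumerate}
\end{propo}

\begin{proof}
Write $\lt_\pi=\sum_jA_j$, where $A_jf=(e^\varphi Uf)\circ\psi_j$, and let $(e_l)$ be an orthonormal basis of $B_\pi$. For $z\in\Omega$, the disc of radius $(1-\theta)\eta$ about $\psi_j(z)$ lies in $\Omega$. By the mean value property and the Cauchy--Schwarz inequality, the functional $f\mapsto\langle f(\psi_jz),v\rangle$ has norm at most $C/\eta$ for each unit vector $v$. We apply Bessel's inequality to it, and sum over $v$ in an orthonormal basis of $V_\pi$:
$$\sum_l\|e_l(\psi_jz)\|^2\leq C\eta^{-2}\dim\pi .$$
The area of $\Omega$ is at most $C\eta$. Integrating in $z$ and using \eqref{twist}, we obtain
$$\|A_j\|_{HS}^2=\sum_l\|A_je_l\|^2\leq C\eta^{-1}\dim\pi\leq CN_\pi\dim\pi .$$

(1) Let $\lambda_i$ be the eigenvalues of a Hilbert--Schmidt operator $A$, counted with algebraic multiplicity. Then $\sum|\lambda_i|^2\leq\|A\|_{HS}^2$ by Schur's inequality, and $\Tr A^n=\sum\lambda_i^n$ for $n\geq2$ by Lidskii's theorem; see \cite[Chapters 1 and 3]{Simon}. Hence $|\Tr\,\lt_\pi^n|\leq\rho^{n-2}\|\lt_\pi\|_{HS}^2$, which proves the claim.

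(2) This is Ruelle's formula \cite{Ruelle}, and we include a proof. The operator $\lt_\pi^n$ is the sum of the $k^n$ products $A=A_{j_1}\cdots A_{j_n}$, which are of trace class since $n\geq2$. Each has the form $Af=W\cdot(f\circ\psi)$, where $\psi$ is an inverse branch of $T^n$. As the branch varies, its fixed point $x\in I$ runs over the solutions of $T^nx=x$, and
$$\psi'(x)=1/(T^n)'(x),\qquad W(x)=e^{\varphi^{(n)}(x)}\pi(\tau^{(n)}(x)).$$
Let $E_l\subset B_\pi$ consist of the functions vanishing to order at least $l$ at $x$. These subspaces are closed and $A$-invariant, and their intersection is $\{0\}$. The $l$-th Taylor coefficient identifies $E_l/E_{l+1}$ with $V_\pi$, and $A$ acts on this quotient as $\psi'(x)^lW(x)$. Computing the trace in the orthogonal decomposition $B_\pi=\bigoplus_{l\geq0}(E_l\ominus E_{l+1})$, we find
\[
\Tr A=\sum_{l\geq0}\psi'(x)^l\,\Tr\,W(x)=w_n(x)\,\chi_\pi(\tau^{(n)}(x)).\qedhere
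\]
\end{proof}

\section{Averages over conjugacy classes}

We give $\G$ the bi-invariant metric defined by our inner product, and view the $X_i$ as left invariant vector fields. Norms are those of $L^2(\G,m)$. The facts on compact groups used below can be found in \cite{Bump,Faraut}.

For $0<\delta\leq1$, rescaling a fixed bump function in a chart gives a smooth $b\geq0$, supported in the ball of radius $\delta$ about $e$, with
$$\int b\,dm=1,\qquad b\leq C\delta^{-d},\qquad|X_ib|\leq C\delta^{-d-1}.$$
By the Peter--Weyl theorem, $b$ is the orthogonal sum of the functions $b_\pi=(\dim\pi)\,\chi_\pi*b$, and $b_\pi$ is a linear combination of matrix coefficients of $\pi$. Since $\|\chi_\pi\|=1$, and $-\sum_iX_i^2$ multiplies $b_\pi$ by $\kappa_\pi$, we have
\begin{equation}\label{bump}
\|b_\pi\|\leq\dim\pi,\qquad\sum_\pi N_\pi^2\|b_\pi\|^2=\|b\|^2+\sum_i\|X_ib\|^2\leq C\delta^{-d-2}.
\end{equation}

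For $a\in\G$, define a contraction $K_a$ of $L^2(\G)$ by
$$K_af(g)=\int_\G f(uau^{-1}g)\,dm(u).$$
By Schur's lemma, $\int\pi(uau^{-1})\,dm(u)$ is the scalar $\chi_\pi(a)/\dim\pi$. Therefore
\begin{equation}\label{multiplier}
K_ab=\sum_\pi\frac{\chi_\pi(a)}{\dim\pi}\,b_\pi .
\end{equation}
The rank enters only through the next lemma, which reflects the fact that conjugacy classes have codimension at least $r$.

\begin{lem}\label{class}
For all $a\in\G$ and $0<\delta\leq1$, we have $\|K_ab\|^2\geq c\,\delta^{-r}$.
\end{lem}

\begin{proof}
Fix a maximal torus $\mathbf T$. Every element of $\G$ is conjugate into $\mathbf T$, and $K_a$ depends only on the class of $a$, so we may assume $a\in\mathbf T$. The quotient $\G/\mathbf T$ is a compact manifold of dimension $d-r$. We can thus choose at most $C\delta^{r-d}$ elements $u_i$ so that every $u\in\G$ is within $\delta$ of some $u_it$ with $t\in\mathbf T$. As $t$ commutes with $a$, bi-invariance gives
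$$\dist(uau^{-1},u_iau_i^{-1})\leq2\delta .$$
If $K_ab(g)\neq0$, then $g^{-1}$ is within $\delta$ of some $uau^{-1}$, and hence within $3\delta$ of some $u_iau_i^{-1}$. So $K_ab$ vanishes outside a set of measure at most $C\delta^{r-d}\delta^d=C\delta^r$. By the Cauchy--Schwarz inequality,
\[
1=\Big(\int K_ab\,dm\Big)^2\leq C\delta^r\,\|K_ab\|^2.\qedhere
\]
\end{proof}

\section{Proof of the spectral bound}

\begin{proof}[Proof of Theorem \ref{key}]
An eigenfunction in $B_\pi$ restricts to a non-zero analytic eigenfunction on $I$. Suppose then that, for every $\pi$ outside a finite set $\mathcal F$, all eigenvalues of $\lt_\pi$ on $B_\pi$ have modulus at most $\rho$. We must show that $\rho\geq e^{\gamma(\G)P(2\varphi)}$.

Put $\sigma_n=\sum_{T^nx=x}w_n(x)^2$. The weight $w_n(x)$ is comparable to $e^{\varphi^{(n)}(x)}$, so \eqref{pressure} and $P(\varphi)=0$ give
\begin{equation}\label{weights}
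\sum_{T^nx=x}w_n(x)\leq C,\qquad\sigma_n\leq C,\qquad\lim_{n\to+\infty}\sigma_n^{1/n}=e^{P(2\varphi)}.
\end{equation}
For $n\geq2$ and $0<\delta\leq1$, the trace formula and \eqref{multiplier} give two expressions for the same function on $\G$:
$$S:=\sum_{T^nx=x}w_n(x)\,K_{\tau^{(n)}(x)}b=\sum_\pi\frac{\Tr\,\lt_\pi^n}{\dim\pi}\,b_\pi .$$
The terms of the first sum are non-negative. Dropping the cross terms and using Lemma \ref{class}, we get
$$\|S\|^2\geq c\,\delta^{-r}\sigma_n .$$
The terms of the second sum are orthogonal. For $\pi\in\mathcal F$, the coefficient of $b_\pi$ has modulus at most $\sum_xw_n(x)\leq C$. For the other $\pi$, it has modulus at most $C\rho^{n-2}N_\pi$ by Proposition \ref{traces}. Hence \eqref{bump} gives
$$\|S\|^2\leq C\sum_{\pi\in\mathcal F}(\dim\pi)^2+C\rho^{2n-4}\delta^{-d-2}.$$
There is therefore a constant $M$, independent of $n$ and $\delta$, such that
$$\delta^{-r}\sigma_n\leq M\big(1+\rho^{2n}\delta^{-d-2}\big).$$
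By \eqref{weights} we may enlarge $M$ so that $\sigma_n\leq M$ for all $n$. We now choose $\delta$ by $\delta^r=\sigma_n/(2M)$. The left side becomes $2M$, so
$$\rho^{2n}\geq\delta^{d+2}=\Big(\frac{\sigma_n}{2M}\Big)^{(d+2)/r}.$$
Taking $2n$-th roots and letting $n\to+\infty$ yields $\rho\geq e^{\gamma(\G)P(2\varphi)}$.
\end{proof}

We close with some values of the constant. It equals $\frac12+\frac1d$ for the $d$-torus, $\frac n2+\frac1n$ for $U_n$, and $\frac{n^2+1}{2(n-1)}$ for $SU_n$. In particular it equals $5/2$ for $SU_2$.

The value $1/2$ asserted for $SU_2$ and $SO_3$ at the end of \cite{Naud11} depends on Proposition 5.2 of that paper. That proposition bounds the logarithmic derivative of $\det(I-\zeta\mathcal M_\pi)$ by $O(\sqrt{\kappa_\pi})$ inside a zero-free disc, and a factor $(\dim\pi)^2$ is missing from it. Indeed, if $\tau\equiv e$, then $\mathcal M_\pi$ is a direct sum of $(\dim\pi)^2$ operators conjugate to $\lt$. The determinant has no zero in the open unit disc, but its logarithmic derivative at $0$ is a fixed non-zero multiple of $(\dim\pi)^2$, which is of order $\kappa_\pi$ for $SU_2$. Restoring the factor leaves the general constant $(d+2)/(2r)$ unchanged, and cancels the further gain for these two groups.

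\end{document}
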